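\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\A{{\cal A}}
\def\B{{\cal B}}
\def\C{{\cal C}}
\def\D{{\cal D}}
\def\E{{\cal E}}
\def\F{{\cal F}}
\def\G{{\cal G}}
\def\H{{\cal H}}
\def\K{{\cal K}}
\def\O{{\cal O}}
\def\P{{\cal P}}
\def\V{{\cal V}}
\def\fN{{\mathfrak N}}
\def\fB{{\mathfrak B}}
\def\eps{\varepsilon}
\def\im{{\rm Im}}
\def\Ff{\F_{\rm free}}
\def\Fr{\F_{\rm red}}

\begin{document}

\title{\bf Unique Prime Factorization of Local Nets in Three or More Spacetime Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the tensor product decompositions of a local net $\F$ with the
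Bisognano-Wichmann property on Minkowski spacetime of dimension $d\geq 3$.
Any two decompositions have a common refinement, up to a factor generated by
(generalized) free fields. It follows that $\F$ is, in a unique way, the
product of a free net and a net without free factors, and that the tensor
factors of the latter form a complete Boolean algebra. If $\F$ has the split
property, it is a product of prime nets with finite multiplicities. The
non-free primes are unique as subnets, and the whole factorization is unique
up to an internal symmetry. In particular, split nets obey the cancellation
law. Nothing is assumed about masses, particles, superselection sectors or the
existence of an energy-momentum tensor.
\end{abstract}

\section{Introduction}

In the algebraic approach \cite{Ha}, a quantum field theory is a net
$\O\mapsto\F(\O)$ of von Neumann algebras indexed by spacetime regions. Two
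theories which do not interact with each other are described jointly by the
tensor product of their nets. A net which cannot be decomposed in this way is
called prime. One would like to know whether every theory is a product of
primes, and whether the theory determines its prime factors.

The individual local algebras are of no help, because in the usual models they
are all isomorphic. Moreover, uniqueness fails in the literal sense. Two free
scalar fields of equal mass can be rotated into each other, so their net has a
continuum of decompositions. The question is whether this is the only source of
ambiguity, or whether an interacting theory can also be cut into independent
parts in two incompatible ways.

G.C.~Hegerfeldt \cite{He} obtained an existence theorem for a related
operation, the sum of independent Wightman fields. H.J.~Borchers
\cite[Sect.~VI]{Bo00} studied how decompositions of a net arise from modular
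covariant subalgebras. S.~Carpi and R.~Conti \cite{CC1,CC2} proved that, in a
split net with trivial superselection structure, every Haag-dual subsystem is
the fixed point net of a tensor factor under a compact group. Their theorem
leaves the tensor factors themselves undetermined. These were found for
finitely many free scalar fields, by D.R.~Davidson \cite{Dav} in the massive
case and in the appendix of \cite{CC1} for arbitrary masses. We know of no
published uniqueness theorem which covers general nets.

\medskip
In this paper we solve the problem for local nets in $d\geq3$ dimensions with
the Bisognano-Wichmann property. We show that free fields are the only obstruction
to refining two decompositions (Theorem \ref{refine}). We then describe all
tensor factors of a net (Theorem \ref{factors}). Under the split property we
obtain existence and uniqueness of the prime factorization (Theorem
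\ref{prime}). The applications include cancellation, the structure of the
internal symmetry group, and a more explicit form of the classification of
Carpi and Conti.

\medskip
The main tool comes from the appendix of \cite{CC2}, which builds on
\cite{Bo96}. Wedges with a common lightlike direction give rise to half-sided
modular inclusions, and the positive generators of these inclusions commute
with the projection onto every subsystem. In \cite{CC2} this is used, with two
wedges, to localize relative commutants. We use instead all the wedges tangent
to a paraboloid. The resulting generator dominates the square of a position
operator, and a lightlike momentum dominates the square of the conjugate
momentum. The uncertainty principle then provides a canonical operator with a
spectral gap, even in a massless theory (Theorem \ref{gap}). This operator is
multiplicative under tensor products. So the vectors near the top of its
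spectrum excite only one factor of any decomposition. If two decompositions
disagree, we construct Weyl operators from such vectors.

Other ingredients also have precedents. Generators attached to curved cuts of
a null plane were studied in \cite{CTT}, and the canonical pair is the familiar
one of light-front kinematics \cite{KS}. The vectors which excite a single
factor are analogous to the first chaos of a noise \cite{Ts}. Our use of
cumulants is modelled on the Darmois-Skitovich theorem \cite{KLR}, see
\cite{Le,Cu} for noncommutative versions. In those results the linearly related
variables are given. Here they have to be found, together with their domains
and commutation relations.

\medskip
The split property is used only in Section \ref{secprime}, where some such
assumption is necessary (Remark \ref{nosplit}). We do not treat nets with Fermi
fields, or two-dimensional spacetime. For the general theory of von Neumann
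algebras and of unbounded operators we refer to \cite{KR,RS}.

\section{Preliminaries and assumptions}
\label{secprel}

Let $\K$ be the set of open double cones in Minkowski spacetime of dimension
$d\geq3$. A {\it net} $\F$ assigns to each $\O\in\K$ a von Neumann algebra
$\F(\O)$ on a separable Hilbert space $\H$. For an open set $S$, we let $\F(S)$
be the von Neumann algebra generated by the $\F(\O)$ with
$\overline\O\subset S$. All nets are assumed to have the following properties.

\begin{itemize}
\item[(i)] {\it Isotony.} $\O_1\subset\O_2$ implies $\F(\O_1)\subset\F(\O_2)$.
\item[(ii)] {\it Locality.} The algebras of spacelike separated double cones
commute.
\item[(iii)] {\it Covariance.} The universal cover of the connected Poincar\'e
group has a strongly continuous unitary representation $U$ on $\H$ with
$U(g)\F(\O)U(g)^*=\F(g\O)$.
\item[(iv)] {\it Vacuum.} The translation invariant vectors are the multiples
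of a $U$-invariant unit vector $\Omega$.
\item[(v)] {\it Spectrum condition.} The energy-momentum spectrum lies in the
closed forward light cone.
\item[(vi)] {\it Reeh-Schlieder property.} $\Omega$ is cyclic, hence also
separating, for every $\F(\O)$.
\item[(vii)] {\it Bisognano-Wichmann property.} Put $u=x^1+x^0$, $v=x^1-x^0$
and $W=\{u>0,\ v>0\}$. The modular group $\Delta^{it}$ of $(\F(W),\Omega)$
equals $U(\Lambda(t))$, where $\Lambda(t)$ is the boost
$(u,v)\mapsto(e^{-2\pi t}u,e^{2\pi t}v)$.
\end{itemize}

It is a standard consequence of (iv)--(vi) that $\bigcup_\O\F(\O)$ acts
irreducibly. Haag duality is not required. The net is {\it trivial} if
$\H=\CC\Omega$. An {\it isomorphism} of nets is a unitary which intertwines the
local algebras, the representations $U$ and the vacuum vectors. The
automorphisms, or {\it internal symmetries}, form a group ${\rm Aut}(\F)$.
Infinite tensor products of nets are always taken along the vacuum vectors.
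Scalar products are linear in the second variable.

\begin{definition}
A subsystem $\B$ of $\F$ is an isotonous, covariant family of von Neumann
subalgebras $\B(\O)\subset\F(\O)$ with the following property. Let $e_\B$ be
the projection onto the closure $\H_\B$ of $\bigcup_\O\B(\O)\Omega$. Then for
every $\O$ there is a normal conditional expectation $E_\B:\F(\O)\to\B(\O)$
with $E_\B(x)\Omega=e_\B x\Omega$.
\end{definition}

By Takesaki's theorem \cite{Ta}, the last condition means that $\B(\O)$ is
invariant under the modular group of $(\F(\O),\Omega)$ and that
$\overline{\B(\O)\Omega}$ is independent of $\O$. Since $\Omega$ is separating,
the expectations for different double cones are compatible, and
$$\B(\O)=\{x\in\F(\O):\ x\Omega\in\H_\B\}.$$
In particular $\H_\B$ determines $\B$. The restriction of $\B$ to $\H_\B$
satisfies (i)--(vii), and we denote it by $\B$ as well. We write
$\H_\B^0=\H_\B\ominus\CC\Omega$. Two subsystems {\it commute} if all their local
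algebras do. Intersections and joins are formed separately for each $\O$.

\begin{lemma}
\label{lattice}
Let $(\B_i)$ be a family of subsystems.
\begin{itemize}
\item[(a)] $\bigcap_i\B_i$ is a subsystem, with Hilbert space
$\bigcap_i\H_{\B_i}$.
\item[(b)] If the family is upward directed, or if its members commute
pairwise, then $\bigvee_i\B_i$ is a subsystem. In the second case it is
naturally isomorphic to $\bigotimes_i\B_i$.
\end{itemize}
\end{lemma}

\begin{proof}
The algebras in question are invariant under the modular groups, so we only
have to identify their cyclic subspaces.

(a) Let $e=\bigwedge_ie_{\B_i}$ and $x\in\F(\O)$. By the mean ergodic theorem,
$ex\Omega$ lies in the closed convex hull of the vectors
$E_{\B_{i_1}}\cdots E_{\B_{i_k}}(x)\Omega$. By weak compactness
$ex\Omega=y\Omega$ for some $y\in\F(\O)$. This $y$ belongs to every $\B_i(\O)$.

(b) The directed case is clear. If $y$ commutes with $\B_1$, then
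$e_{\B_1}ye_{\B_1}$ is a scalar on $\H_{\B_1}$, by irreducibility. So the vacuum
is a product state for commuting subsystems. The map
$x_1\Omega\otimes\cdots\otimes x_n\Omega\mapsto x_1\cdots x_n\Omega$ gives the
isomorphism.
\end{proof}

Accordingly we write $\B\otimes\C$ for the join of two commuting subsystems.
We call $\B$ a {\it tensor factor} of $\F$ if $\F=\B\otimes\B^c$ for some
subsystem $\B^c$, its {\it complement}. Any tensor product decomposition of
the net is of this form, with slice maps as expectations. A nontrivial net is
{\it prime} if its only nontrivial tensor factor is the net itself.

\begin{lemma}
\label{nested}
Let $\F=\B\otimes\B^c$ and let $\D$ be a subsystem.
\begin{itemize}
\item[(a)] If $\D$ commutes with $\B$, then $\D\subset\B^c$. In particular the
complement is unique.
\item[(b)] If $\B\subset\D$, then $\D=\B\otimes(\D\cap\B^c)$.
\end{itemize}
\end{lemma}

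\begin{proof}
If $y\in\F(\O)$ commutes with $\B$, then $y\in1\otimes B(\H_{\B^c})$ by
irreducibility. So $y\Omega\in\H_{\B^c}$ and $y\in\B^c(\O)$. This proves (a).
In (b), $E_\D$ is a $\B$-bimodule map, so for the same reason it maps
$\B^c(\O)$ into itself. Now apply it to $\F(\O)=\B(\O)\vee\B^c(\O)$.
\end{proof}

It follows that finitely many commuting tensor factors generate a tensor
factor. It also follows that a tensor factor of $\F$ which is contained in $\D$
is a tensor factor of $\D$.

\medskip
Let $K(\O)$ be the closure of $\{x\Omega:\ x=x^*\in\F(\O)\}$. We denote by $\fN$
the set of bounded operators on $\H$ which map every $K(\O)$ into itself. It is
a strongly closed real algebra, and it contains $e_\B$ for every subsystem
$\B$. It is stable under the real Borel functional calculus of self-adjoint
elements, and under countable infima of projections. A self-adjoint element of
$\fN$ preserves both $K(\O)$ and its symplectic complement. Hence it commutes
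with the modular operator of $(\F(\O),\Omega)$.

For $\xi\in K(\O)$, let $X_\xi$ be the closure of the operator
$$a'\Omega\mapsto a'\xi,\qquad a'\in\F(\O)'.$$
It is symmetric and affiliated with $\F(\O)$. Every self-adjoint operator
affiliated with $\F(\O)$ which maps $\Omega$ to $\xi$ extends $X_\xi$. If $X_\xi$
is self-adjoint, it therefore does not change when $\O$ is enlarged.

\medskip
Finally we recall the free nets. We normalize the Weyl operators on the
symmetric Fock space over a Hilbert space $\V$ by
\begin{equation}
\label{weyl}
w(\xi)w(\eta)=e^{-i\im(\xi,\eta)}w(\xi+\eta),\qquad
(\Omega,w(\xi)\Omega)=e^{-\|\xi\|^2/2}.
\end{equation}
A net $\F$ is {\it free}, with one-particle space $\V\subset\H$, if $\H$ can be
identified with the Fock space over $\V$ in such a way that $\Omega$ is the Fock
vacuum, $U$ is second quantized, and $\F(\O)=\{w(\xi):\xi\in L(\O)\}''$ for
closed real subspaces $L(\O)\subset\V$. We then write $\F=\Gamma(\V)$. This class
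includes generalized free fields. Countable tensor products of free nets are
free.

We use the following standard facts \cite{Ar,EO}. The projection onto $\V$
belongs to $\fN$, one has $L(\O)=K(\O)\cap\V$, and $w(\xi)=\exp(iX_\xi)$ for
$\xi\in L(\O)$. The modular operator of a Weyl algebra for which $\Omega$ is
cyclic and separating is second quantized.

Let $\fB$ be the real $*$-algebra of bounded operators $A$ on $\V$ which commute
with $U$ and for which $A$ and $A^*$ preserve every $L(\O)$. A projection
$p\in\fB$ gives a decomposition $\F=\Gamma(p\V)\otimes\Gamma((1-p)\V)$. A partial
isometry in $\fB$ gives an isomorphism between the tensor factors of its
initial and final projections.

\section{Comparison of two decompositions}
\label{secrefine}

The following theorem is the only place where the geometry of spacetime and
the assumption $d\geq3$ enter. Its proof is given in Appendix \ref{app}.

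\begin{theorem}
\label{gap}
There are a constant $\theta\in(0,1)$ and, for each net $\F$, an injective
positive operator $T=T_\F$ on $\H$ with the following properties.
\begin{itemize}
\item[(a)] $T\Omega=\Omega$, and $T\leq\theta$ on $\Omega^\perp$.
\item[(b)] If $\B$ is a subsystem, then $T$ commutes with $e_\B$ and restricts
to $T_\B$.
\item[(c)] $T_{\F_1\otimes\F_2}=T_{\F_1}\otimes T_{\F_2}$.
\item[(d)] If $\F=\Gamma(\V)$, then $T$ is the second quantization of an
operator on $\V$.
\end{itemize}
\end{theorem}

Let $\G\neq\F$ be a subsystem, and let $\lambda$ be the norm of $T$ on
$\H\ominus\H_\G$. Since $T$ is injective, $\lambda>0$. We denote by $\E(\G)$ the
spectral subspace of $T|_{\H\ominus\H_\G}$ for the interval
$(\theta\lambda,\lambda]$. It is nonzero, and its definition involves no
decomposition of $\F$. For subsystems $\F_i$ we abbreviate $\H_{\F_i}$ and
$e_{\F_i}$ to $\H_i$ and $e_i$.

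\begin{lemma}
\label{window}
Suppose that $\F=\F_1\otimes\F_2$ and $\G=\G_1\otimes\G_2\neq\F$, with
$\G_i\subset\F_i$. Then $\E(\G)$ is invariant under $e_1$ and $e_2$, and it is
contained in $\H_1^0\oplus\H_2^0$.
\end{lemma}

\begin{proof}
Put ${\cal L}_i=\H_i\ominus\H_{\G_i}$. Then $\H\ominus\H_\G$ is the orthogonal sum
of the $T$-invariant subspaces
$${\cal L}_1\otimes\Omega,\qquad\Omega\otimes{\cal L}_2,\qquad
{\cal L}_1\otimes\H_2^0,\qquad\H_{\G_1}^0\otimes{\cal L}_2 .$$
On the first two, $T\leq\lambda$. By Theorem \ref{gap} (a) and (c),
$T\leq\theta\lambda$ on the last two. So $\E(\G)$ is the sum of a subspace of
the first and a subspace of the second.
\end{proof}

For the rest of this section we fix two decompositions
$$\F=\F_1\otimes\F_2=\F_3\otimes\F_4 .$$
Let $\A$ be the largest closed subspace of
$(\H_1^0\oplus\H_2^0)\cap(\H_3^0\oplus\H_4^0)$ which is invariant under
$e_1,\dots,e_4$. Since $\H_1^0\oplus\H_2^0=\ker(1-e_1-e_2)$, the space $\A$ is the
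common kernel of the operators $m^*(1-e_1-e_2)^2m$ and $m^*(1-e_3-e_4)^2m$,
where $m$ runs through the monomials in the $e_i$. So its projection belongs to
$\fN$ and commutes with $U$.

On $\A$ we have $e_2=1-e_1$ and $e_4=1-e_3$, and the operator $(e_1-e_3)^2$
commutes with all the $e_i$. Let $\V$ and $\V_\eps$ be its spectral subspaces in
$\A$ for $(0,1)$ and $[\eps,1-\eps]$, where $0<\eps<1/2$. Their projections also
belong to $\fN$ and commute with $U$. On the eigenspace for $0$ we have
$e_1=e_3$, and on the eigenspace for $1$ we have $e_1=e_4$. Therefore
\begin{equation}
\label{halmos}
\A\subset\V+\sum_{i=1,2}\ \sum_{j=3,4}\H_i\cap\H_j .
\end{equation}

Fix $\O$ and $\eps$, and put $K_i=K(\O)\cap e_i\V_\eps$. Let $i$ and $j$ be indices
belonging to different decompositions. The identity
$e_1(e_1-e_3)^2e_1=e_1-e_1e_3e_1$ and its analogues give
\begin{equation}
\label{angle}
\eps\|\xi\|^2\leq\|e_j\xi\|^2\leq(1-\eps)\|\xi\|^2,\qquad\xi\in e_i\V_\eps .
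\end{equation}
Moreover
\begin{equation}
\label{onto}
e_jK_i=K_j ,
\end{equation}
because $\xi\in K_j$ is the image of $e_i(e_je_ie_j)^{-1}\xi\in K_i$. Here the
inverse is taken on $e_j\V_\eps$.

We shall show that the vectors in $K(\O)\cap\V_\eps$ are created by free fields.
For $\xi\in K(\O)\cap\H_i$, we write $\hat X_\xi$ for the operator on $\H_i$ defined
like $X_\xi$, with $\F_i$ in place of $\F$. The next lemma and its proof are
symmetric in the two decompositions and in the two factors of each.

\begin{lemma}
\label{domains}
Let $\xi\in K(\O)$ and suppose that $\xi=\xi_3+\xi_4$, with $\xi_j\in\H_j^0$.
\begin{itemize}
\item[(a)] On $\H=\H_3\otimes\H_4$, the operator $X_\xi$ is the closure of
$\hat X_{\xi_3}\otimes1+1\otimes\hat X_{\xi_4}$, defined on the algebraic tensor
product of the domains.
\item[(b)] If $\psi\in D(X_\xi)$, then $e_3\psi\in D(\hat X_{\xi_3})$ and
$$\|\hat X_{\xi_3}e_3\psi\|\leq\|X_\xi\psi\|+\|\xi_4\|\,\|\psi\| .$$
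\item[(c)] If $\xi_4=0$, then $\H_4\subset D(X_\xi)$, and
$\|X_\xi\psi\|=\|\xi\|\,\|\psi\|$ for $\psi\in\H_4$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\xi_j=e_j\xi\in K(\O)$. The two operators in (a) agree on the vectors
$a'\Omega\otimes b'\Omega$ with $a'\in\F_3(\O)'$ and $b'\in\F_4(\O)'$, the
commutants being taken on $\H_3$ and $\H_4$. These vectors span a core for the
second operator. They also span a core for $X_\xi$, by the commutation theorem
for tensor products and Kaplansky's density theorem. This proves (a), and (c) is
a special case.

On the core we have $e_3X_\xi\psi=\hat X_{\xi_3}e_3\psi+Y\psi$, where
$Y(\psi_3\otimes\psi_4)=(\xi_4,\psi_4)\psi_3$. Since $\|Y\|=\|\xi_4\|$ and
$\hat X_{\xi_3}$ is closed, (b) follows.
\end{proof}

By (a), if $\Omega$ is in the domain of $\hat X_{\xi_3}^k$ and of
$\hat X_{\xi_4}^k$, then it is in the domain of $X_\xi^k$, and
\begin{equation}
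\label{binomial}
X_\xi^k\Omega=\sum_{l=0}^k\binom kl\hat X_{\xi_3}^l\Omega\otimes
\hat X_{\xi_4}^{k-l}\Omega .
\end{equation}

\begin{proposition}
\label{gauss}
For $\xi\in K_i$, $i=1,\dots,4$, the operator $\hat X_\xi$ is self-adjoint. Its
distribution in the vacuum is Gaussian, with mean $0$ and variance $\|\xi\|^2$.
\end{proposition}

\begin{proof}
We first prove by induction on $k$ that there is a constant $C_k$ with
\begin{equation}
\label{moments}
\Omega\in D(\hat X_\xi^k),\qquad\|\hat X_\xi^k\Omega\|\leq C_k\|\xi\|^k,\qquad
\xi\in K_1\cup\dots\cup K_4 .
\end{equation}
This is clear for $k\leq1$. Assume it for all exponents up to $k$. By symmetry
it suffices to consider $\xi\in K_3$. By (\ref{angle}) and (\ref{onto}) there
are $\zeta\in K_1$ and $\eta\in K_2$ with $e_3\zeta=e_3\eta=\xi$, both of norm at
most $\eps^{-1/2}\|\xi\|$.

The vector $\psi=X_\eta^k\Omega=\hat X_\eta^k\Omega$ lies in $\H_2$, and
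$\|\psi\|\leq C_k\|\eta\|^k$. Since $\zeta\in\H_1$, Lemma \ref{domains} (c) for
the first decomposition gives $\psi\in D(X_\zeta)$ and
$\|X_\zeta\psi\|=\|\zeta\|\,\|\psi\|$. Lemma \ref{domains} (b) for the second
decomposition then gives
$$e_3\psi\in D(\hat X_\xi),\qquad
\|\hat X_\xi e_3\psi\|\leq2\|\zeta\|\,\|\psi\| .$$
On the other hand, (\ref{binomial}) applied to $\eta=\xi+e_4\eta$ shows that
$$e_3\psi=\hat X_\xi^k\Omega+\sum_{l<k}\binom kl
(\Omega,\hat X_{e_4\eta}^{k-l}\Omega)\,\hat X_\xi^l\Omega .$$
By the induction hypothesis, every term of the last sum lies in
$D(\hat X_\xi)$, and its image has norm at most a constant times
$\|\xi\|^{k+1}$. This proves (\ref{moments}) for $k+1$.

Let $c_k(\xi)$ be the $k$-th cumulant of the moment sequence
$(\Omega,\hat X_\xi^l\Omega)$. By (\ref{moments}), there is a smallest constant
$M_k<\infty$ such that $|c_k(\xi)|\leq M_k\|\xi\|^k$ on $K_1\cup\dots\cup K_4$.
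For $\xi\in K_1$, formula (\ref{binomial}) gives
$c_k(\xi)=c_k(e_3\xi)+c_k(e_4\xi)$. Hence, for $k\geq3$, (\ref{angle}) yields
$$|c_k(\xi)|\leq M_k(\|e_3\xi\|^k+\|e_4\xi\|^k)\leq
(1-\eps)^{(k-2)/2}M_k\|\xi\|^k .$$
The same holds on the other three spaces. So $M_k=0$ for $k\geq3$, while
$c_1(\xi)=0$ and $c_2(\xi)=\|\xi\|^2$.

Thus the moments are Gaussian, and $\Omega$ is an analytic vector for
$\hat X_\xi$. So is every vector in the dense subspace $\F_i(\O)'\Omega$ of
$\H_i$. Nelson's theorem \cite[Theorem X.39]{RS} shows that $\hat X_\xi$ is
self-adjoint.
\end{proof}

By Lemma \ref{domains} (a), $X_\xi$ is now self-adjoint for every
$\xi\in K(\O)\cap\V_\eps$. The unitary $w(\xi):=\exp(iX_\xi)\in\F(\O)$ satisfies
\begin{equation}
\label{wsplit}
w(\xi)=w(e_1\xi)w(e_2\xi)=w(e_3\xi)w(e_4\xi),\qquad w(e_i\xi)\in\F_i(\O).
\end{equation}
It is independent of the choice of $\O$ and $\eps$.

\begin{proposition}
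\label{freepart}
The algebras $\Gamma(\O)=\{w(\xi):\ \xi\in K(\O)\cap\V_\eps,\ 0<\eps<1/2\}''$
form a free subsystem $\Gamma$ with one-particle space $\V$. Its tensor factors
$\Gamma_i=\Gamma(e_i\V)$ are contained in $\F_i$ and are isomorphic to each
other.
\end{proposition}

\begin{proof}
Let $\xi,\xi'\in K_3$. Choose $\zeta\in K_1$ and $\eta\in K_2$ with $e_3\zeta=\xi$
and $e_3\eta=\xi'$. The unitaries $w(s\zeta)\in\F_1(\O)$ and
$w(t\eta)\in\F_2(\O)$ commute. By (\ref{wsplit}), their group commutator is the
tensor product of a group commutator on $\H_3$ and one on $\H_4$. So each of these
is a scalar. The first scalar is a continuous bicharacter in $(s,t)$, hence
$$w(s\xi)w(t\xi')=e^{icst}\,w(t\xi')w(s\xi)$$
for some $c\in\RR$. Taking the mixed derivative of the vacuum expectation value
at $s=t=0$, we find $c=-2\,\im(\xi,\xi')$.

It follows that $t\mapsto e^{it^2\im(\xi,\xi')}w(t\xi)w(t\xi')$ is a
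one-parameter group in $\F(\O)$. Its generator maps $\Omega$ to $\xi+\xi'$, and
so equals $X_{\xi+\xi'}$. This is the first relation in (\ref{weyl}) on $K_3$. It
holds likewise on $K_4$, and then on $K(\O)\cap\V_\eps$ by (\ref{wsplit}). The
second relation in (\ref{weyl}) follows from Proposition \ref{gauss}.

The projection onto $\V_\eps$ belongs to $\fN$. Therefore the union over $\eps$ of
the spaces $K(\O)\cap\V_\eps$ is dense in $K(\O)\cap\V$ and total in $\V$. By
(\ref{weyl}), $\overline{\Gamma(\O)\Omega}$ is the Fock space over $\V$, for every
$\O$, and $\Gamma(\O)$ acts there as the Weyl algebra of $K(\O)\cap\V$.

From the definition of $X_\xi$ we get $U(g)w(\xi)U(g)^*=w(U(g)\xi)$. The modular
group of $\F(\O)$ preserves $K(\O)\cap\V_\eps$ and acts on the $w(\xi)$ in the same
way. Hence $\Gamma$ is a free subsystem.

The restrictions of the $e_i$ to $\V$ belong to the algebra $\fB$ of $\Gamma$,
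and $\Gamma_i\subset\F_i$ by (\ref{wsplit}). If $i$ and $j$ belong to different
decompositions, the polar part of $e_je_i|_\V$ belongs to $\fB$. By
(\ref{angle}) it maps $e_i\V$ unitarily onto $e_j\V$. So
$\Gamma_i\simeq\Gamma_j$.
\end{proof}

We can now prove the refinement theorem.

\begin{theorem}
\label{refine}
Let $\F=\F_1\otimes\F_2=\F_3\otimes\F_4$, and put $\F_{ij}=\F_i\cap\F_j$. There
are mutually isomorphic free subsystems $\Gamma_1,\dots,\Gamma_4$ such that
$\Gamma_1\otimes\Gamma_2=\Gamma_3\otimes\Gamma_4$ and
\begin{align*}
\F_1&=\F_{13}\otimes\F_{14}\otimes\Gamma_1,&
\F_3&=\F_{13}\otimes\F_{23}\otimes\Gamma_3,\\
\F_2&=\F_{23}\otimes\F_{24}\otimes\Gamma_2,&
\F_4&=\F_{14}\otimes\F_{24}\otimes\Gamma_4 .
\end{align*}
\end{theorem}

\begin{proof}
The subsystems $\F_{13},\F_{14},\F_{23},\F_{24}$ commute pairwise. They also
commute with $\Gamma$. Consider $\F_{13}$, for example. By (\ref{onto}) we have
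$K(\O)\cap\V_\eps=K_2+K_4$. So $\Gamma$ is generated by $\Gamma_2\subset\F_2$ and
$\Gamma_4\subset\F_4$, and $\F_{13}$ commutes with both.

Let $\G_1,\dots,\G_4$ be the right-hand sides of the four asserted equalities.
Then $\G_i\subset\F_i$, and
$$\G:=\F_{13}\otimes\F_{14}\otimes\F_{23}\otimes\F_{24}\otimes\Gamma
=\G_1\otimes\G_2=\G_3\otimes\G_4 .$$
Suppose that $\G\neq\F$. Lemma \ref{window} applies to both decompositions and
gives $\E(\G)\subset\A$. But $\A\subset\H_\G$, by (\ref{halmos}) and Lemma
\ref{lattice} (a). This is impossible, since $\E(\G)$ is nonzero and orthogonal
to $\H_\G$. Hence $\G=\F$, and consequently $\G_i=\F_i$ for all $i$.
\end{proof}

\begin{corollary}
If $\F=\F_1\otimes\F_2=\F_3\otimes\F_4$ and the four subsystems $\F_i\cap\F_j$,
$i=1,2$, $j=3,4$, are trivial, then $\F$ is free.
\end{corollary}

\section{Classification of tensor factors}
\label{secfactors}

We call a net {\it reduced} if it has no nontrivial free tensor factor. Tensor
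factors of reduced nets are reduced. If $\B$ is a reduced tensor factor of
$\F=\F_3\otimes\F_4$, then Theorem \ref{refine} with $\F_1=\B$ gives
\begin{equation}
\label{rigid}
\B=(\B\cap\F_3)\otimes(\B\cap\F_4).
\end{equation}

\begin{lemma}
\label{chains}
The join of an upward directed family $(\B_\alpha)$ of tensor factors is a
tensor factor, with complement $\bigcap_\alpha\B_\alpha^c$.
\end{lemma}

\begin{proof}
Put $\C=\bigcap_\alpha\B_\alpha^c$ and $\G=(\bigvee_\alpha\B_\alpha)\otimes\C$, and
suppose that $\G\neq\F$. By Lemma \ref{nested},
$\G=\B_\alpha\otimes(\G\cap\B_\alpha^c)$ for every $\alpha$. The space $\E(\G)$ is
orthogonal to $\H_{\B_\alpha}$, so Lemma \ref{window} gives
$\E(\G)\subset\H_{\B_\alpha^c}$. Hence $\E(\G)\subset\H_\C\subset\H_\G$, a
contradiction.
\end{proof}

By passing to complements, we see that the intersection of a downward directed
family of tensor factors is a tensor factor as well.

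A family of commuting nontrivial subsystems is countable, because the spaces
$\H_\B^0$ are mutually orthogonal. Choose a maximal family of commuting
nontrivial free tensor factors. Its join is free, and it is a tensor factor by
Lemma \ref{chains}. Its complement is reduced, by maximality. So every net is
the tensor product of a free net and a reduced net.

\begin{proposition}
\label{freefactors}
The one-particle space of a free net $\F=\Gamma(\V)$ is unique. The tensor
factors of $\F$ are exactly the nets $\Gamma(p\V)$, where $p$ is a projection in
$\fB$.
\end{proposition}

\begin{proof}
Let $\V'$ be a second one-particle space, and put $\V_0=\V\cap\V'$. The projection
onto $\V_0$ belongs to $\fN$ and commutes with $U$. The tensor factor
$\Gamma(\V_0)$ is generated by the operators $\exp(iX_\xi)$ with
$\xi\in K(\O)\cap\V_0$, so it is the same for both Fock structures. Its
complement is $\Gamma(\V\ominus\V_0)=\Gamma(\V'\ominus\V_0)$. Passing to the
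complement, we may assume that $\V\cap\V'=0$, and we have to show that $\F$ is
trivial.

If it is not, let $\lambda>0$ be the norm of $T$ on $\Omega^\perp$. By Theorem
\ref{gap} (d), $T\leq\lambda^2\leq\theta\lambda$ on the vectors with at least two
particles, for either Fock structure. So the nonzero spectral subspace of
$T|_{\Omega^\perp}$ for $(\theta\lambda,\lambda]$ lies in $\V\cap\V'$. This
contradiction proves uniqueness.

Next let $\B$ be a reduced tensor factor of $\F$. We have
$$\F\otimes\F=\Gamma(\V\oplus\V)=\Gamma(\V_+)\otimes\Gamma(\V_-),\qquad
\V_\pm=\{\xi\oplus\pm\xi:\ \xi\in\V\}.$$
The Fock spaces over $\V\oplus0$ and over $\V_\pm$ intersect in $\CC\Omega$. So
(\ref{rigid}), applied to $\B\otimes1$, shows that $\B$ is trivial.

An arbitrary tensor factor of $\F$ is the product of a free and a reduced one,
and hence it is free. The same is true of its complement. By uniqueness, their
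one-particle spaces add up to $\V$. The projection onto the first of them belongs
to $\fB$.
\end{proof}

We thus arrive at a description of all tensor factors.

\begin{theorem}
\label{factors}
Every net has a unique decomposition $\F=\Ff\otimes\Fr$ with $\Ff=\Gamma(\V)$
free and $\Fr$ reduced. The tensor factors of $\F$ are exactly the subsystems
$\Gamma(p\V)\otimes\B$, where $p\in\fB$ is a projection and $\B$ is a tensor
factor of $\Fr$. The tensor factors of $\Fr$ form a complete Boolean algebra
under intersection, join and complement.
\end{theorem}

\begin{proof}
Fix a decomposition $\F=\Ff\otimes\Fr$ of the stated kind. By Proposition
\ref{freefactors}, a common tensor factor of a free net and a reduced net is
trivial.

If $\B$ is a reduced tensor factor of $\F$, then (\ref{rigid}) gives
$\B=(\B\cap\Ff)\otimes(\B\cap\Fr)$. The first term is trivial, so $\B\subset\Fr$.
If $\D$ is a free tensor factor of $\F$, then (\ref{rigid}) gives
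$\Fr=(\Fr\cap\D)\otimes(\Fr\cap\D^c)$. Again the first term is trivial. So $\D$
commutes with $\Fr$, and $\D\subset\Ff$.

Thus $\Ff$ is the largest free tensor factor and $\Fr$ is the largest reduced
one, which proves uniqueness. Every tensor factor is the product of a free and a
reduced one, so the second assertion follows from Proposition
\ref{freefactors}.

Finally, by repeated use of (\ref{rigid}), any finite set of tensor factors of
$\Fr$ consists of subproducts of a single finite decomposition of $\Fr$. So the
tensor factors form a Boolean algebra. It is complete by Lemma \ref{chains}.
\end{proof}

\section{Prime factorization}
\label{secprime}

In this section we add the following assumption.
\begin{itemize}
\item[(viii)] {\it Split property.} If $\overline{\O_1}\subset\O_2$, there is a
type I factor between $\F(\O_1)$ and $\F(\O_2)$.
\end{itemize}
It passes to finite tensor products. We use it only through a theorem of
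Doplicher and Longo \cite[Theorem 10.4]{DL}: the group of internal symmetries of
a net satisfying (i)--(viii) is compact in the strong operator topology.

\begin{lemma}
\label{atoms}
Every nontrivial tensor factor $\B$ of $\F$ has a prime tensor factor.
\end{lemma}

\begin{proof}
Let $\E\subset\H_\B$ be the space of Lemma \ref{window} for the net $\B$ and its
trivial subsystem. For every decomposition $\B=\D\otimes\D_1$, the projection
$e_\D$ preserves $\E$, and $e_\D+e_{\D_1}=1$ on $\E$.

Let $\sigma_\D\in{\rm Aut}(\F\otimes\F)$ exchange the two copies of $\D$ and fix
the two copies of its complement in $\F$. For $\eta\in\E$ we have
$$\sigma_\D(\eta\otimes\Omega-\Omega\otimes\eta)=
\eta'\otimes\Omega-\Omega\otimes\eta',\qquad\eta'=(1-2e_\D)\eta .$$
The closed group generated by the $\sigma_\D$ is compact. Hence there is a
nonzero finite-dimensional subspace $\E_0\subset\E$ which is invariant under all
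the $e_\D$.

Choose $\D$ such that $e_\D\E_0$ is nonzero and of minimal dimension, and choose
a nonzero vector $\eta\in e_\D\E_0$. By Zorn's lemma and Lemmas \ref{chains} and
\ref{lattice} (a), there is a minimal tensor factor $\P\subset\D$ with
$\eta\in\H_\P$. Then $e_\P\E_0=e_\D\E_0$.

If $\P=\P_1\otimes\P_2$, then $e_\P\E_0=e_{\P_1}\E_0\oplus e_{\P_2}\E_0$. By
minimality of the dimension, one summand vanishes, say the second. Then
$\eta\in\H_{\P_1}$, so $\P_1=\P$. Thus $\P$ is prime.
\end{proof}

\begin{theorem}
\label{prime}
Let $\F$ satisfy (i)--(viii). Then $\F=\bigotimes_{i\in I}\P_i$ for an at most
countable family of prime subsystems, in which each isomorphism class occurs
finitely many times.

If $\F=\bigotimes_{j\in J}\P'_j$ is a second such factorization, there are a
bijection $\pi:I\to J$ and an internal symmetry of $\F$ which maps $\P_i$ onto
$\P'_{\pi(i)}$ for all $i$. Moreover, $\P_i=\P'_{\pi(i)}$ whenever $\P_i$ is not
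free.
\end{theorem}

\begin{proof}
Take a maximal family of commuting prime tensor factors. Its join is a tensor
factor by Lemma \ref{chains}, and the complement is trivial by Lemma
\ref{atoms}. This proves existence.

Suppose that infinitely many $\P_i$ were isomorphic. The internal symmetries
which exchange them would map a unit vector of one $\H_{\P_i}^0$ to infinitely
many orthogonal vectors. This contradicts compactness.

A prime net is either free or reduced. By Theorem \ref{factors}, in any prime
factorization the free primes generate $\Ff$ and the others generate $\Fr$. The
latter are atoms of the Boolean algebra of $\Fr$, and their join is $\Fr$. So they
are all the atoms, and they are the same in both factorizations.

By Proposition \ref{freefactors}, the free primes of the two factorizations
correspond to two partitions of the identity into minimal projections of
$\fB$. This is a weakly closed real $*$-algebra, and we argue as for the
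decomposition of a representation into irreducibles. By polar decomposition,
two minimal projections $p,q$ are equivalent if $p\fB q\neq0$. So each
equivalence class determines a central projection $z$, and $z\fB$ is the algebra
of $n\times n$ matrices over the division algebra $p\fB p$. Here $n$ is the
number of members of the class in either partition.

The two partitions are therefore conjugate by a unitary in $\fB$. Its second
quantization, tensored with the identity on $\H_{\Fr}$, is the required internal
symmetry.
\end{proof}

We write $m_\P(\F)$ for the multiplicity of a prime net $\P$ in $\F$. These
numbers are finite and additive under tensor products, and they determine $\F$
up to isomorphism. This gives the following.

\begin{corollary}
Let $\F$, $\F'$ and $\G$ satisfy (i)--(viii).
\begin{itemize}
\item[(a)] If $\F\otimes\G\simeq\F'\otimes\G$, then $\F\simeq\F'$.
\item[(b)] If $\F^{\otimes n}\simeq\F'^{\otimes n}$ for some $n\geq1$, then
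$\F\simeq\F'$.
\end{itemize}
\end{corollary}

An internal symmetry preserves $\Ff$ and permutes the non-free primes. Conversely,
any such permutation which respects isomorphism classes is induced by an
internal symmetry. So only free fields allow a symmetry to mix independent
theories other than by permuting their prime factors.

\begin{corollary}
If $\F$ satisfies (i)--(viii), then
$${\rm Aut}(\F)\simeq{\rm Aut}(\Ff)\times\prod_\P
\big({\rm Aut}(\P)^{m_\P(\F)}\rtimes S_{m_\P(\F)}\big),$$
where $\P$ runs through the isomorphism classes of non-free prime factors.
\end{corollary}

Finally, suppose that $d=4$, that $\F$ also satisfies Haag duality, and that
every representation of $\F$ obeying the DHR selection criterion is a multiple
of the vacuum representation. By \cite[Corollary 3.1]{CC1} or
\cite[Theorem 3.8]{CC2}, every Haag-dual covariant subnet of $\F$ is then the
fixed point net of a tensor factor under a compact group of internal symmetries
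of that factor. Theorems \ref{factors} and \ref{prime} identify the factor.

\begin{corollary}
Under these assumptions, every Haag-dual covariant subnet of $\F$ has the form
$$\Big(\Gamma(p\V)\otimes\bigotimes_{i\in I_0}\P_i\Big)^H .$$
Here $p\in\fB$ is a projection, $(\P_i)_{i\in I_0}$ is a set of non-free prime
factors of $\F$, and $H$ is a compact group of internal symmetries of the net in
parentheses.
\end{corollary}

\begin{remark}
\label{nosplit}
{\rm Assumption (viii) cannot simply be dropped from this section. An infinite
tensor power of a nontrivial net violates cancellation. Also, let $L(\O)$ be the
direct integral, over an atomless measure on the masses, of the local
one-particle subspaces of the scalar field. The algebra $\fB$ of the resulting
free net has no minimal projections, so this net has no prime tensor factor.
We have not decided whether a nontrivial reduced net without (viii) must have a
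prime tensor factor.}
\end{remark}

\appendix
\section{Proof of Theorem \ref{gap}}
\label{app}

We use two results on a von Neumann algebra $M$ with cyclic and separating
vector $\Omega$ and modular operator $\Delta_M$.

{\it Borchers' theorem} \cite{Bo92}. Let $Q\geq0$ and $Q\Omega=0$, and suppose that
$e^{iaQ}Me^{-iaQ}\subset M$ for $a\geq0$. Then
$\Delta_M^{it}Q\Delta_M^{-it}=e^{-2\pi t}Q$.

{\it The theorem of Wiesbrock, Araki and Zsid\'o} \cite{Wi},
\cite[Theorem 2.1]{AZ}. Let $N\subset M$ be a von Neumann subalgebra for which
$\Omega$ is cyclic, and suppose that $\Delta_M^{it}N\Delta_M^{-it}\subset N$ for
$t\leq0$. Then there is a unitary group $V(s)=e^{isR}$, with $R\geq0$ and
$R\Omega=0$, such that $N=V(1)MV(-1)$ and
\begin{equation}
\label{hsmi}
\Delta_M^{it}V(s)\Delta_M^{-it}=V(e^{-2\pi t}s),\qquad
\Delta_N^{it}\Delta_M^{-it}=V(1-e^{-2\pi t}).
\end{equation}

\medskip
We use the coordinates $u,v$ of (vii), and put $x_\perp=(x^2,\dots,x^{d-1})$ and
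$y=x^2$. The translations by $a$ in $u$, by $b$ in $v$ and by $c$ in $y$ are
represented by $e^{iaQ}$, $e^{-ibP}$ and $\tau(c)=e^{-icp}$. The spectrum condition
gives
\begin{equation}
\label{spec}
P\geq0,\qquad Q\geq0,\qquad4PQ\geq p^2 .
\end{equation}
Let $n(r)=e^{irG}$ represent the null rotation
$$(u,v,y)\mapsto(u-2ry-r^2v,\ v,\ y+rv).$$
It commutes with $Q$. With $\lambda=e^{-2\pi t}$, the group relations give
\begin{equation}
\label{heis}
n(r)\tau(c)n(-r)=e^{-2ircQ}\tau(c),\qquad
\Delta^{it}n(r)\Delta^{-it}=n(\lambda r).
\end{equation}

For $s>0$ consider the region
$$S_s=\{0<v<1/s,\ \ u(1/s-v)>|x_\perp|^2\}\subset W .$$
It is bounded by the null plane $v=0$ and by the future light cone of the point
$(u,v,x_\perp)=(0,1/s,0)$, and these meet in a paraboloid. It is the increasing
union of the double cones with lower tip $(0,1/s,0)$ and upper tip $(k,0,0)$,
$k=1,2,\dots$ So the double cones with closure in $S_s$ form a directed set. The
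same is true for $W$, which is exhausted by the double cones with tips $(0,k,0)$
and $(k,0,0)$.

The regions $S_s$ decrease as $s$ increases, and $\Lambda(t)S_s=S_{\lambda s}$.
Hence $\F(S_1)\subset\F(W)$ satisfies the hypothesis of the second theorem above.
Let $V(s)=e^{isR}$ be the associated group. By (\ref{hsmi}),
$\F(S_s)=V(s)\F(W)V(-s)$, so the modular group of $\F(S_s)$ is
\begin{equation}
\label{modS}
V(s)\Delta^{it}V(-s)=V(s-\lambda s)\Delta^{it}.
\end{equation}
We define
$$T=e^{-P/2}e^{-R}e^{-P/2}.$$
This operator is positive and injective, and it fixes $\Omega$.

\begin{lemma}
$T$ has the properties (b), (c) and (d) of Theorem \ref{gap}.
\end{lemma}

\begin{proof}
By (\ref{hsmi}), $R$ is determined by the modular groups of $\F(W)$ and
$\F(S_1)$. Let $S$ be one of these two regions, and let $K(S)$ be the closure of
$\{x\Omega:\ x=x^*\in\F(S)\}$. By directedness and Kaplansky's theorem, $K(S)$ is
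the closure of the union of the $K(\O)$ with $\overline\O\subset S$.

For a subsystem $\B$, the projection $e_\B$ therefore maps $K(S)$ into itself, and
the image is the corresponding subspace for $\B(S)$. So $e_\B$ commutes with the
modular group of $\F(S)$, which restricts to that of $\B(S)$. This gives (b).

For a tensor product of nets, the two modular groups are tensor products. For a
free net, they are second quantized. The same then holds for $V(s)$, and it holds
for the translations. This gives (c) and (d).
\end{proof}

It remains to prove the estimate in (a).

\begin{lemma}
\label{shear}
The operators $R$, $G$ and $Q$ commute strongly. For every $c\in\RR$, the closure
of $R-cG+c^2Q$ is positive.
\end{lemma}

\begin{proof}
Positive translations in $u$ map both $W$ and $S_1$ into themselves. By Borchers'
theorem, the two modular groups scale $Q$ in the same way. So $V(s)$ commutes
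with $Q$, by (\ref{hsmi}).

For $s\geq0$ put
$$D_s(c)=e^{isc^2Q}\tau(c)n(-sc).$$
This unitary represents the transformation
$$(u,v,y)\mapsto\big(u+2scy+sc^2(1-sv),\ v,\ y+c(1-sv)\big).$$
For $s>0$ the transformation preserves $v$ and $u(1/s-v)-y^2$, hence it preserves
$S_s$. So $D_s(c)$ commutes with the modular group (\ref{modS}). Since
$\Delta^{it}D_s(c)\Delta^{-it}=D_{\lambda s}(c)$, we obtain
$$D_s(c)V(s-\lambda s)=V(s-\lambda s)D_{\lambda s}(c).$$
Letting $\lambda\to0$ gives
\begin{equation}
\label{conj}
D_s(c)=V(s)\tau(c)V(-s),\qquad s>0 .
\end{equation}

For $r,s>0$ it follows that $V(r)D_s(c)V(-r)=D_{r+s}(c)$. Written out with the help
of (\ref{conj}), this reads
$$e^{i(r+s)c^2Q}\tau(c)n(-rc)\,V(r)n(-sc)V(-r)=
e^{i(r+s)c^2Q}\tau(c)n(-rc)\,n(-sc).$$
So $V(r)$ commutes with $G$. Finally, (\ref{conj}) gives
$$\tau(c)^*V(s)\tau(c)=e^{isc^2Q}n(-sc)V(s),\qquad s>0 .$$
Hence the closure of $R-cG+c^2Q$ equals $\tau(c)^*R\,\tau(c)$, which is positive.
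\end{proof}

\begin{lemma}
There is a constant $\theta\in(0,1)$, independent of $\F$, such that
$T\leq\theta$ on $\Omega^\perp$.
\end{lemma}

\begin{proof}
The kernel of $Q$ in $\Omega^\perp$ is the spectral subspace of the
energy-momentum operator for an open light ray. Since $d\geq3$, spatial rotations
move it to uncountably many mutually orthogonal subspaces. As $\H$ is separable,
it is zero. On $\Omega^\perp$ we can therefore define
$$A=\frac{G}{2\sqrt Q},\qquad B=\frac{p}{2\sqrt Q}.$$
Minimizing over $c$ in Lemma \ref{shear} shows that $R\geq A^2$ in the joint
spectral representation of $R,G,Q$. By (\ref{spec}), $P\geq B^2$ in the joint
spectral representation of $P,p,Q$. Consequently, on $\Omega^\perp$,
$$\|T\|^{1/2}=\|e^{-R/2}e^{-P/2}\|\leq\|e^{-A^2/2}e^{-B^2/2}\| .$$

Decomposing (\ref{heis}) over the spectrum of $Q$, we obtain the Weyl relation
$$e^{i\alpha A}e^{-i\beta B}e^{-i\alpha A}=e^{-i\alpha\beta/2}e^{-i\beta B},
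\qquad\alpha,\beta\in\RR .$$
By the Stone-von Neumann theorem, $(A,B)$ is a multiple of a fixed Schr\"odinger
pair on $L^2(\RR)$. There $e^{-A^2/2}e^{-B^2/2}$ is a nonzero Hilbert-Schmidt
operator, so it attains its norm $\theta^{1/2}$ on a unit vector. If this norm
were $1$, the vector would be annihilated by $B$, which has no eigenvectors.
Hence $\theta<1$.
\end{proof}

This completes the proof of Theorem \ref{gap}.

\begin{thebibliography}{99}

\bibitem{Ar} H. Araki: A lattice of von Neumann algebras associated with the
quantum theory of a free Bose field. J. Math. Phys. {\bf 4} (1963), 1343--1362.

\bibitem{AZ} H. Araki, L. Zsid\'o: Extension of the structure theorem of Borchers
and its application to half-sided modular inclusions. Rev. Math. Phys. {\bf 17}
(2005), 491--543.

\bibitem{Bo92} H.J. Borchers: The CPT-theorem in two-dimensional theories of
local observables. Commun. Math. Phys. {\bf 143} (1992), 315--332.

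\bibitem{Bo96} H.J. Borchers: Half-sided modular inclusion and the construction
of the Poincar\'e group. Commun. Math. Phys. {\bf 179} (1996), 703--723.

\bibitem{Bo00} H.J. Borchers: On revolutionizing quantum field theory with
Tomita's modular theory. J. Math. Phys. {\bf 41} (2000), 3604--3673.

\bibitem{CC1} S. Carpi, R. Conti: Classification of subsystems for local nets
with trivial superselection structure. Commun. Math. Phys. {\bf 217} (2001),
89--106.

\bibitem{CC2} S. Carpi, R. Conti: Classification of subsystems for graded-local
nets with trivial superselection structure. Commun. Math. Phys. {\bf 253}
(2005), 423--449.

\bibitem{CTT} H. Casini, E. Test\'e, G. Torroba: Modular Hamiltonians on the null
plane and the Markov property of the vacuum state. J. Phys. A {\bf 50} (2017),
364001.

\bibitem{Cu} J. Cuesta: A stable quantum Darmois-Skitovich theorem.
arXiv:1902.05298.

\bibitem{Dav} D.R. Davidson: Classification of subsystems of local algebras.
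Ph.D. thesis, University of California, Berkeley, 1993.

\bibitem{DL} S. Doplicher, R. Longo: Standard and split inclusions of von
Neumann algebras. Invent. Math. {\bf 75} (1984), 493--536.

\bibitem{EO} J.-P. Eckmann, K. Osterwalder: An application of Tomita's theory of
modular Hilbert algebras: duality for free Bose fields. J. Funct. Anal. {\bf 13}
(1973), 1--12.

\bibitem{Ha} R. Haag: {\it Local Quantum Physics}. 2nd ed., Springer, 1996.

\bibitem{He} G.C. Hegerfeldt: Prime field decompositions and infinitely divisible
states on Borchers' tensor algebra. Commun. Math. Phys. {\bf 45} (1975),
137--151.

\bibitem{KR} R.V. Kadison, J.R. Ringrose: {\it Fundamentals of the Theory of
Operator Algebras I, II}. Academic Press, 1983, 1986.

\bibitem{KLR} A.M. Kagan, Yu.V. Linnik, C.R. Rao: {\it Characterization Problems
in Mathematical Statistics}. Wiley, 1973.

\bibitem{KS} J.B. Kogut, D.E. Soper: Quantum electrodynamics in the
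infinite-momentum frame. Phys. Rev. D {\bf 1} (1970), 2901--2914.

\bibitem{Le} F. Lehner: Cumulants in noncommutative probability II. Generalized
Gaussian random variables. arXiv:math/0210443.

\bibitem{RS} M. Reed, B. Simon: {\it Methods of Modern Mathematical Physics I,
II}. Academic Press, 1972, 1975.

\bibitem{Ta} M. Takesaki: Conditional expectations in von Neumann algebras.
J. Funct. Anal. {\bf 9} (1972), 306--321.

\bibitem{Ts} B. Tsirelson: Nonclassical stochastic flows and continuous products.
Probab. Surveys {\bf 1} (2004), 173--298.

\bibitem{Wi} H.-W. Wiesbrock: Half-sided modular inclusions of von Neumann
algebras. Commun. Math. Phys. {\bf 157} (1993), 83--92.

\end{thebibliography}

\end{document}
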